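\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Talagrand's Convolution Inequality\\ on the Symmetric Group\\ and for Central Random Walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study continuous time random walks whose jump measure is symmetric and invariant under conjugation. When such a walk contracts entropy and satisfies a weak Harnack inequality, it gains over Markov's inequality the factor $(\log u)^{-1/2}$ that Talagrand predicted for the discrete cube. For random transpositions, we prove a bound of this type on every multislice. It is sharp on the symmetric group, and it is sharp and free of the dimension on balanced slices.
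\end{abstract}

\paragraph{Key words.}
Talagrand's convolution conjecture, symmetric group, multislice, square function, Poisson process, entropy.

\section{Introduction}

Here is the plan of the article. In this first section, we review what is known about the regularization of integrable functions by Markov semigroups, and we state our results. Section~\ref{sec_def} fixes the notation and introduces a square function. Taking its $L^2$-estimate for granted, we obtain our general tail bound in Section~\ref{sec_tail}. That estimate is established in Section~\ref{sec_square}, by means of a Plancherel formula for Poisson processes given in Section~\ref{sec_poisson}. Section~\ref{sec_app} treats finite sets of generators and random transpositions.

\subsection{Some regularization theorems in $L^1$}

For a Markov semigroup $P_t$ on a probability space $(X,\pi)$, put
$$
\psi_t(u)=\sup\Big\{\,u\,\pi(P_tf\geq u)\ :\ f\geq0,\ \int f\,d\pi=1\Big\}.
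$$
Markov's inequality says $\psi_t\leq1$. Hypercontractivity does not improve on this directly, since $f$ is only integrable. Talagrand \cite{Tal} conjectured that the noise semigroup of the cube $\{-1,1\}^n$ satisfies
\begin{equation}
\label{eq_tal}
\psi_t(u)\leq \frac{C_t}{\sqrt{\log u}},
\end{equation}
with a constant that does not depend on $n$.

\paragraph{On the Gauss space.}
For the Ornstein--Uhlenbeck semigroup, Ball, Barthe, Bednorz, Oleszkiewicz and Wolff \cite{BBBOW} treated each fixed dimension, up to an iterated logarithm. Eldan and Lee \cite{EL} removed the dependence on the dimension, and Lehec \cite{Leh} reached~(\ref{eq_tal}). These last two proofs rest on the semi-convexity of $\log P_tf$ and on a perturbation of a time reversed diffusion.

\paragraph{On the cube and on products.}
Chen \cite{Chen} proved the conjecture up to a power of $\log\log u$. He perturbed the jump rates of the reversed process, and compared the two processes through a bridge. After a refinement by Xiang and Zhang \cite{XZ}, the bound~(\ref{eq_tal}) was obtained by Lu, Guo and Fang \cite{LGF}; see also Shaposhnikov \cite{Sha}. Marsh \cite{Mar} extended it to tensor powers of finite state semigroups.

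\paragraph{On other spaces.}
Gozlan, Li, Madiman, Roberto and Samson \cite{GLMRS} raised the question of how general the phenomenon is, and obtained results for several one-dimensional semigroups. The dimension-free discrete theorems above all concern independent coordinates. We know of no earlier bound of this type for the basic discrete spaces which are not products, namely the slices of the cube and the symmetric group.

\subsection{Our main results}

Let a group $G$ act on $(X,\pi)$ preserving $\pi$. Let $P_t$ be the semigroup of the walk that jumps from $x$ to $gx$ at rate $dq(g)$, where $q$ is a finite measure on $G$, invariant under inversion and under conjugation. We call such a semigroup \emph{central}. We write $\eta$ for the proportion of the entropy that $P_t$ is guaranteed to dissipate, and we suppose $\eta>0$. Precise definitions, including that of a Harnack pair, are given in Section~\ref{sec_def}.

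\begin{thm}
\label{thm_general}
Let $P_t$ be central, and let $(\kappa,\eps)$ be a Harnack pair at time $t$. Then for $u\geq3$,
$$
\psi_t(u)\leq\frac{16}{\eta}\Big(\sqrt{\frac{\kappa}{\log u}}+\sqrt{t\eps}\Big).
$$
\end{thm}

When there are finitely many possible jumps, the Harnack hypothesis can be removed.

\begin{thm}
\label{thm_finite}
Let $P_t$ be central, with $q$ uniform on a set of $d$ elements. Then for $u\geq3$,
$$
\psi_t(u)\leq\frac{48}{\eta}\sqrt{\frac{\log (2d)}{\log u}}.
$$
\end{thm}

This covers the simple random walk on every finite Cayley graph whose generating set is a symmetric union of conjugacy classes, and in particular on every Cayley graph of a finite abelian group.

A \emph{multislice} is the set of colourings of $n$ sites with a prescribed number of sites of each colour. With two colours it is a slice of the cube, and with $n$ colours it is the symmetric group $S_n$. Let $p$ be the frequency of the rarest colour. Each pair of sites exchanges its colours at rate $1/n$.

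\begin{thm}
\label{thm_slice}
For each $t>0$ there is a constant $C_t$ such that, on every multislice and for $u\geq3$,
$$
\psi_t(u)\leq C_t\sqrt{\frac{\log(1/p)}{\log u}}.
$$
\end{thm}

Thus (\ref{eq_tal}) holds on balanced slices, while on $S_n$ we have $\psi_t(u)\leq C_t\sqrt{\log n/\log u}$. The next statement shows that neither the power of $\log u$ nor the factor $\log(1/p)$ can be improved. In particular, the exponents of $\kappa$ and of $\log(2d)$ in Theorems~\ref{thm_general} and~\ref{thm_finite} cannot be lowered.

\begin{prop}
\label{prop_sharp}
For each $t>0$ there are $c_t>0$ and $k_t$ with the following property. Let $k\geq k_t$ be an integer, and assume either
\begin{itemize}
\item[a)] $X$ is a multislice and $k\leq pn$, or
\item[b)] $X=S_n$ and $k\leq\sqrt n/2$.
\end{itemize}
Then some $u$ satisfies $\log u\geq c_t\,k\log(1/p)$ and $\psi_t(u)\geq c_t/\sqrt k$.
\end{prop}

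On the cube with correlation $a$, one may take $e^\kappa=\max\{e,\frac{1+a}{1-a}\}$, $\eps=0$ and $\eta=1-a^2$. So Theorem~\ref{thm_general} contains the theorem of \cite{LGF}, with a different proof. We have not tried to optimize the dependence on $t$ or $\eta$. Invariance under conjugation is essential to our argument, which says nothing about adjacent transpositions, for example.

We follow the scheme of Stein \cite{Stein}: the quantity to be estimated is dominated by a square function, and the $L^2$-norm of the latter is computed by orthogonality. The idea of perturbing the path in a direction read from its future comes from \cite{EL}, and that of conditioning on its starting point from \cite{Chen}. Our square function estimate may be viewed as an infinitesimal form of these ideas, which needs neither convexity nor coordinates. Invariance under conjugation was used by Hermon, Huang, Pedrotti and Salez \cite{HHPS} for the opposite purpose, that of bounding the fluctuations of the logarithm of the heat kernel from above.

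\section{Definitions and Notations}
\label{sec_def}

We write $[a]_+=\max(a,0)$ and $[a]_-=\max(-a,0)$. All functions are Borel.

\subsection{Central semigroups}

Let $G$ be a second countable locally compact group, with a Borel action on a standard probability space $(X,\pi)$ that preserves $\pi$. Let $q$ be a nonzero finite measure on $G$, of total mass $|q|$, invariant under $g\mapsto g^{-1}$ and under every conjugation. The probability measures
$$
\nu_t=e^{-t|q|}\sum_{k\geq0}\frac{t^k}{k!}\,q^{*k}
$$
have the same invariances. We put
$$
P_tf(x)=\int_Gf(gx)\,d\nu_t(g),\qquad Df(x,g)=f(gx)-f(x).
$$
The generator $Lf(x)=\int_GDf(x,g)\,dq(g)$ is bounded for the supremum norm, and self-adjoint on $L^2(\pi)$. So $r\mapsto P_rf$ is smooth in the supremum norm when $f$ is bounded.

The sign $\int$ without a measure refers to $\pi$, and $\iint$ refers to $\pi\otimes q$ on $X\times G$. For bounded $f$ and $f'$,
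\begin{equation}
\label{eq_form}
\int f\,Lf'=\int f'\,Lf=-\frac12\iint Df\,Df'.
\end{equation}
The map $(x,g)\mapsto(gx,g^{-1})$ preserves $\pi\otimes q$ and changes the sign of $Df$ and $Df'$. Hence
\begin{equation}
\label{eq_flip}
\iint Df\,Df'\leq2\iint[Df]_-[Df']_-,
\end{equation}
with equality when $f'$ is a nondecreasing function of $f$.

\subsection{Entropy and Harnack pairs}

For a probability density $\rho$, let $\Ent\rho=\int\rho\log\rho$. Given $t>0$, we denote by $\eta$ the largest number in $[0,1]$ such that
$$
\Ent(P_t\rho)\leq(1-\eta)\Ent\rho
$$
for all bounded probability densities $\rho$. We will apply this only to normalized indicator functions.

We say that $(\kappa,\eps)$ is a \emph{Harnack pair at time $t$} if $\kappa\geq1$, $\eps\geq0$, and for all bounded $f\geq0$,
\begin{equation}
\label{eq_harnack}
\iint\big[P_tf(x)-e^\kappa P_tf(gx)\big]_+\leq\eps\int f.
\end{equation}
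The case $\eps=0$ means that one jump changes $\log P_tf$ by at most $\kappa$.

\subsection{Multislices}

Let $n=n_1+\dots+n_l$ with $l\geq2$ and all $n_a\geq1$. The multislice $X$ consists of the $x\in\{1,\dots,l\}^n$ in which each colour $a$ appears $n_a$ times, and $\pi$ is uniform. We set $p=\min_an_a/n\leq1/2$. The group $G=S_n$ permutes the sites, and $q$ gives mass $1/n$ to each transposition.

Gao and Quastel \cite{GQ} and Goel \cite{Goel} proved that on $S_n$, with this normalization,
\begin{equation}
\label{eq_mlsi}
\eta\geq1-e^{-c_0t}
\end{equation}
for an absolute constant $c_0>0$. Functions on a multislice lift to $S_n$, and the lift preserves entropy and commutes with $P_t$. So (\ref{eq_mlsi}) holds on every multislice.

\subsection{The square function}
\label{subsec_S}

Let $f$ be bounded with $\inf f>0$, and let $t,\lambda>0$. We define
$$
h=P_tf,\qquad A=\{h\geq\lambda\},\qquad v_r=P_rh,\qquad w_r=\lambda P_r\one_A,
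$$
and the square function
$$
S(x)=\left(\int_0^\infty\!\!\int_G\frac{[Dw_r(x,g)]_-^2}{v_r(x)}\,dq(g)\,\frac{t^2\,dr}{(t+r)^2}\right)^{1/2}.
$$
Section~\ref{sec_square} contains the proof of the following estimate, which uses no hypothesis on entropy and no Harnack pair.

\begin{thm}
\label{thm_S}
For every central semigroup, $\displaystyle\int S^2\leq\int_Ah$.
\end{thm}

\section{Proof of the Tail Estimate}
\label{sec_tail}

In this section we deduce Theorem~\ref{thm_general} from Theorem~\ref{thm_S}.

It suffices to treat bounded probability densities $f_0$ and all levels $u\geq2$. Indeed, a general density is an $L^1$-limit of bounded ones, to which we can apply the result at levels increasing to $u$. We use the notation of Subsection~\ref{subsec_S} with
$$
f=1+f_0,\qquad\lambda=1+u\geq3.
$$
Then $A=\{P_tf_0\geq u\}$, $v_r\geq1$ and $\int v_r=2$. Our aim is to bound
$$
W=\lambda\,\pi(A),
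$$
and we may assume $0<W\leq2$.

We introduce the truncated logarithm
$$
\beta(a)=\log\frac{\lambda a}{\lambda+a}\qquad(a\geq1),
$$
and put $\Lambda=\log(\lambda+1)\leq\frac43\log\lambda$. The function $\beta$ is increasing and concave, and
$$
\beta(a)\leq\log a,\qquad\beta'(a)\leq1/a,\qquad0\leq\beta(a)-\beta(1)\leq\Lambda.
$$
Write $\beta_r=\beta(v_r)$. We will bound the decrease of
$$
B(r)=\int w_r\,\beta_r
$$
on $[0,t]$ from below by entropy, and from above by the square function.

\subsection{Lower bound for the decrease}

\begin{lem}
\label{lem_lower}
$B(0)-B(t)\geq\eta\,W\log\lambda-4$.
\end{lem}

\begin{proof}
On $A$ we have $\beta_0\geq\log(\lambda/2)$, so $B(0)\geq W\log(\lambda/2)$. The function $\rho=w_t/W$ is the image under $P_t$ of the density $\one_A/\pi(A)$, whose entropy is $\log(\lambda/W)$. By Jensen's inequality,
$$
\frac{B(t)}W\leq\int\rho\log v_t\leq\Ent\rho+\log\int v_t\leq(1-\eta)\log\frac\lambda W+\log2.
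$$
Therefore
$$
B(0)-B(t)\geq\eta W\log\lambda-W\log4-(1-\eta)W\log(1/W).
$$
We conclude since $W\leq2$ and $W\log(1/W)\leq1/e$.
\end{proof}

\subsection{Energy of the truncated logarithm}

\begin{lem}
\label{lem_energy}
We have
$$
\Sigma:=\int_0^t\!\iint v_r\,[D\beta_r]_-^2\,dr\leq4\kappa\log\lambda+4t\eps\log^2\lambda.
$$
\end{lem}

\begin{proof}
Let $\Phi(a)=\int_1^a(\beta(s)-\beta(1))\,ds$, so that $0\leq\Phi(a)\leq(a-1)\Lambda$. By (\ref{eq_form}) and the case of equality in (\ref{eq_flip}),
$$
-\frac d{dr}\int\Phi(v_r)=\iint[Dv_r]_-[D\beta_r]_-.
$$
As $\int(v_0-1)=1$, this gives
\begin{equation}
\label{eq_flux}
\int_0^t\!\iint[Dv_r]_-[D\beta_r]_-\,dr\leq\Lambda.
\end{equation}

Now take $a>b\geq1$, and let $\delta=\beta(a)-\beta(b)$. Then $\delta\leq\log(a/b)$ and $\delta\leq\Lambda$. We claim that
\begin{equation}
\label{eq_two}
a\,\delta^2\leq(2+\kappa)(a-b)\,\delta+2\Lambda^2\,[a-e^\kappa b]_+.
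\end{equation}
If $a\leq2e^\kappa b$, the inequality $s\log s\leq(1+\log s)(s-1)$ with $s=a/b$ gives $a\delta\leq(2+\kappa)(a-b)$. If $a>2e^\kappa b$, then $a\leq2(a-e^\kappa b)$. In both cases (\ref{eq_two}) follows.

We apply (\ref{eq_two}) with $a=v_r(x)$ and $b=v_r(gx)$. Since $v_r=1+P_t(P_rf_0)$, the hypothesis (\ref{eq_harnack}) yields
$$
\iint[v_r(x)-e^\kappa v_r(gx)]_+\leq\eps.
$$
With (\ref{eq_flux}), we get $\Sigma\leq(2+\kappa)\Lambda+2t\eps\Lambda^2$, and the lemma follows.
\end{proof}

\subsection{Upper bound for the decrease, and conclusion}

Concavity of $\beta$ gives $\beta'(v_r)Lv_r\geq L\beta_r$ at every point. Using (\ref{eq_form}) and (\ref{eq_flip}), we obtain
$$
B'(r)\geq\int\big(\beta_r\,Lw_r+w_r\,L\beta_r\big)=-\iint Dw_r\,D\beta_r\geq-2\iint[Dw_r]_-[D\beta_r]_-.
$$
On $[0,t]$ the weight $t^2/(t+r)^2$ is at least $1/4$. So Theorem~\ref{thm_S} implies
$$
\int_0^t\!\iint\frac{[Dw_r]_-^2}{v_r}\,dr\leq4\int_Ah\leq8.
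$$
By the Cauchy--Schwarz inequality and Lemma~\ref{lem_energy},
$$
B(0)-B(t)\leq2\sqrt{8\Sigma}\leq12\big(\sqrt{\kappa\log\lambda}+\sqrt{t\eps}\,\log\lambda\big).
$$
We compare with Lemma~\ref{lem_lower}. As $\kappa\log\lambda\geq1$, we find
$$
u\,\pi(P_tf_0\geq u)\leq W\leq\frac{16}\eta\Big(\sqrt{\frac\kappa{\log\lambda}}+\sqrt{t\eps}\Big).
$$
Since $\lambda>u$, Theorem~\ref{thm_general} is reduced to Theorem~\ref{thm_S}.

\section{The Poisson Exponentials and a Plancherel Formula}
\label{sec_poisson}

This section provides the orthogonality relation behind Theorem~\ref{thm_S}. It is a variant of the classical covariance identities for Poisson processes, for which we refer to \cite{LP}.

\subsection{Poisson processes}

Let $m$ be a finite measure on a standard Borel space $Y$. Take a Poisson process on $Y\times(0,\infty)$ with intensity $m\otimes ds$. Let $\Pi_s$ be the configuration in $Y$ formed by the points whose second coordinate is at most $s$, this coordinate being forgotten. Then $\Pi_s$ is a Poisson process with intensity $s\,m$. For $t\leq s$, given $\Pi_s$, the configuration $\Pi_t$ keeps each point independently with probability $t/s$. For a function $F$ of finite configurations, we write
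$$
\partial_yF(\omega)=F(\omega+\delta_y)-F(\omega).
$$

We use three standard facts \cite[Chapters 3, 4 and 18]{LP}.
\begin{itemize}
\item For a bounded function $a$ on $Y$, $\ \Eb\prod_{y\in\Pi_s}(1+a(y))=\exp(s\int a\,dm)$.
\item For $F\geq0$, Mecke's formula gives
$$
t\int_Y\Eb F(\Pi_t+\delta_y)\,dm(y)=\Eb[\Pi_t(Y)F(\Pi_t)].
$$
\item The exponentials
$$
e_a(\omega)=e^{-t\int a\,dm}\prod_{y\in\omega}(1+a(y)),\qquad-1\leq a\leq0,
$$
span a dense subspace of $L^2$ for the law of $\Pi_t$.
\end{itemize}

\subsection{The Plancherel formula}

\begin{prop}
\label{prop_planch}
For bounded $F$ and $t>0$,
$$
\int_t^\infty\!\!\int_Y\Eb\Big[\Eb\big[\partial_yF(\Pi_t)\,\big|\,\Pi_s\big]^2\Big]\,dm(y)\,\frac{t^2\,ds}{s^2}\leq\Var F(\Pi_t),
$$
with equality on the span of the exponentials.
\end{prop}

\begin{proof}
We have $\partial_ye_a=a(y)e_a$ and
$$
\Eb[e_a(\Pi_t)\,|\,\Pi_s]=e^{-t\int a\,dm}\prod_{y\in\Pi_s}\Big(1+\frac ts\,a(y)\Big).
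$$
Put $\zeta=\int ab\,dm$. The product of these conditional expectations for $a$ and $b$ has mean $\exp(t^2\zeta/s)$. So the bilinear form associated with the left-hand side takes at $(e_a,e_b)$ the value
$$
\int_t^\infty\zeta\,e^{t^2\zeta/s}\,\frac{t^2\,ds}{s^2}=e^{t\zeta}-1.
$$
This is the covariance of $e_a(\Pi_t)$ and $e_b(\Pi_t)$, which proves the case of equality.

For a general $F$, choose $F_j$ in the span with $F_j(\Pi_t)\to F(\Pi_t)$ in $L^2$. By Mecke's formula and the Cauchy--Schwarz inequality, $\partial_yF_j(\Pi_t)\to\partial_yF(\Pi_t)$ in $L^1(\Pb\otimes m)$. The same then holds for their conditional expectations given $\Pi_s$. The $L^2$-norm is lower semicontinuous for $L^1$-convergence, so Fatou's lemma in the variable $s$ finishes the proof.
\end{proof}

\section{The Square Function}
\label{sec_square}

We now prove Theorem~\ref{thm_S}. Both sides are homogeneous of degree one in $(f,\lambda)$, so we assume $\int f=1$.

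\subsection{The walk as a function of a Poisson process}

We take $Y=[0,1]\times G$ and $m=dc\otimes q$. A point $(c,g)$ is thought of as a letter $g$ written at the position $c$. For a configuration $\omega$ with distinct positions, $\Gamma(\omega)\in G$ denotes the product of its letters, from left to right in increasing order of position. Then $\Gamma(\Pi_s)$ has law $\nu_s$. Let $Z$ be an independent point of $X$ with density $f$, and put
$$
V_s=\Gamma(\Pi_s)Z.
$$
This point has density $P_sf$. Note that new letters are inserted at random places in the word, rather than at its end. This is what makes $V_s$ a function of $Z$ and of the configuration $\Pi_s$ alone.

Fix $c\in[0,1]$, $r>0$, and $s=t+r$. Write $\Gamma(\Pi_s)=a_sb_s$, where $a_s$ is the product of the letters to the left of $c$, and $b_s$ that of the remaining ones. For $g\in G$,
$$
\Gamma(\Pi_s+\delta_{(c,g)})\,Z=\gamma_sV_s,\qquad\mbox{where}\quad\gamma_s=a_s\,g\,a_s^{-1}.
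$$
The same notation is used at time $t$.

Let $\alpha$ and $\theta$ be independent with laws $\nu_{cr}$ and $\nu_{(1-c)r}$. For a bounded function $\xi$ on $X\times G$, define
$$
T\xi(x,g)=\Eb\,\xi(\alpha\theta x,\alpha g\alpha^{-1}).
$$
We need two lemmas, whose proofs are postponed to Subsection~\ref{subsec_tech}.

\begin{lem}
\label{lem_law}
For bounded functions $\Theta$ and $\xi$ on $X\times G$,
$$
\int_G\Eb\big[\Theta(V_t,\gamma_t)\,\xi(V_s,\gamma_s)\big]\,dq(g)=\iint h(x)\,\Theta(x,g)\,T\xi(x,g).
$$
\end{lem}

\begin{lem}
\label{lem_inter}
For bounded functions $\phi$ on $X$ and $\xi$ on $X\times G$,
$$
\iint\phi(x)\,T\xi=\iint P_r\phi(x)\,\xi,\qquad\iint\phi(gx)\,T\xi=\iint P_r\phi(gx)\,\xi.
$$
In particular, $\iint D\phi\;T\xi=\iint D(P_r\phi)\;\xi$.
\end{lem}

\subsection{Proof of the $L^2$-estimate}

The fact that $A$ is a level set of $h$ enters through one pointwise inequality:
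\begin{equation}
\label{eq_level}
h(x)\,D\one_A(x,g)\leq\lambda\,D\one_A(x,g).
\end{equation}
Indeed, $h(x)<\lambda$ when $D\one_A(x,g)=1$, and $h(x)\geq\lambda$ when $D\one_A(x,g)=-1$.

Let $F(\omega)=\one_A(\Gamma(\omega)Z)$, so that
$$
\partial_{(c,g)}F(\Pi_t)=D\one_A(V_t,\gamma_t).
$$
We test this against the bounded nonnegative function $\xi=[Dw_r]_-/v_r$, and we put
$$
I_r=\iint\frac{[Dw_r]_-^2}{v_r}.
$$
Since $T\xi\geq0$, Lemma~\ref{lem_law}, inequality (\ref{eq_level}) and Lemma~\ref{lem_inter} give
\begin{align*}
\int_G\Eb\big[\partial_{(c,g)}F(\Pi_t)\,\xi(V_s,\gamma_s)\big]\,dq(g)
&=\iint h\,D\one_A\;T\xi\\
&\leq\lambda\iint D\one_A\;T\xi=\iint Dw_r\;\xi=-I_r.
\end{align*}
The same two lemmas give
$$
\int_G\Eb\big[\xi(V_s,\gamma_s)^2\big]\,dq(g)=\iint h\,T(\xi^2)=\iint v_r\,\xi^2=I_r.
$$
For fixed $(c,g)$, the variable $\xi(V_s,\gamma_s)$ depends only on $(\Pi_s,Z)$. We may thus replace $\partial_{(c,g)}F(\Pi_t)$ by its conditional expectation given $(\Pi_s,Z)$. The Cauchy--Schwarz inequality then yields, for every $c$,
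$$
I_r\leq\int_G\Eb\Big[\Eb\big[\partial_{(c,g)}F(\Pi_t)\,\big|\,\Pi_s,Z\big]^2\Big]\,dq(g).
$$
We integrate over $c\in[0,1]$, and over $s=t+r$ against $t^2ds/s^2$. Proposition~\ref{prop_planch}, applied conditionally on $Z$, gives
$$
\int S^2=\int_0^\infty I_r\,\frac{t^2\,dr}{(t+r)^2}\leq\Eb\big[F(\Pi_t)^2\big]=\Pb(V_t\in A)=\int_Ah.
$$
This is Theorem~\ref{thm_S}.

\subsection{Proof of the two lemmas}
\label{subsec_tech}

\begin{proof}[Proof of Lemma~\ref{lem_law}]
Condition on $(\Pi_t,Z)$ and on the positions of the letters added between the times $t$ and $s$. To the left of $c$, we can write
$$
a_s=k_0\,y_1\,k_1\,y_2\cdots y_j\,k_j,\qquad a_t=k_0k_1\cdots k_j,
$$
where the $y_i$ are the new letters and the $k_i$ are products of old ones. Hence $a_s=y'_1\cdots y'_j\,a_t$, where $y'_i$ is the conjugate of $y_i$ by $k_0\cdots k_{i-1}$. By invariance under conjugation, the $y'_i$ are conditionally independent with law $q/|q|$. Their number $j$ is a Poisson variable of mean $cr|q|$, independent of $(\Pi_t,Z)$. So $a_s=\alpha a_t$, where $\alpha$ has law $\nu_{cr}$ and is independent of $(\Pi_t,Z)$.

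Likewise $b_s=\theta'b_t$, where $\theta'$ has law $\nu_{(1-c)r}$ and is independent of $(\alpha,\Pi_t,Z)$. The conjugate $\theta=a_t\theta'a_t^{-1}$ has these same two properties, and
$$
V_s=\alpha\theta V_t,\qquad\gamma_s=\alpha\gamma_t\alpha^{-1}.
$$
The expectation in the lemma is therefore $\Eb[(\Theta\,T\xi)(V_t,\gamma_t)]$. Finally, the map $g\mapsto\gamma_t$ preserves $q$ for each fixed $\Pi_t$, and $V_t$ has density $h$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem_inter}]
For fixed $\alpha$ and $\theta$, the change of variables $x'=\alpha\theta x$, $g'=\alpha g\alpha^{-1}$ preserves $\pi\otimes q$. We have
$$
x=\theta^{-1}\alpha^{-1}x',\qquad gx=(g\theta^{-1}g^{-1})\,\alpha^{-1}g'x',\qquad\mbox{with}\quad g=\alpha^{-1}g'\alpha.
$$
Now fix $(x',g')$. The element $\theta^{-1}\alpha^{-1}$ has law $\nu_r$. So does $(g\theta^{-1}g^{-1})\alpha^{-1}$, because $g$ does not depend on $\theta$ and the law of $\theta$ is invariant under conjugation. Thus $\Eb\phi(x)=P_r\phi(x')$ and $\Eb\phi(gx)=P_r\phi(g'x')$.
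\end{proof}

The proofs of Theorems~\ref{thm_S} and~\ref{thm_general} are now complete.

\section{Finite Sets of Generators and Multislices}
\label{sec_app}

It remains to find Harnack pairs. We get them by discarding the paths with too many jumps. Put $\sigma=t|q|$, and let $N$ be the number of jumps up to time $t$, a Poisson variable of mean $\sigma$. For an integer $M\geq0$, define
$$
Kf(x)=\int_Gf(gx)\,dq(g),\qquad P_t^M=e^{-\sigma}\sum_{k=0}^M\frac{t^k}{k!}\,K^k.
$$
For $f\geq0$, a comparison of coefficients shows that
\begin{equation}
\label{eq_count}
KP_t^Mf\leq\frac{M+1}t\,P_tf,\qquad\int(P_t-P_t^M)f=\Pb(N>M)\int f.
\end{equation}

\subsection{Proof of Theorem~\ref{thm_finite}}

Let $y=\log u/\log(2d)$. We may assume that $\eta\sqrt y\geq48$, since $\psi_t\leq1$. We may also assume that there is a set $E$ with $0<\pi(E)\leq1/u$, since otherwise $\psi_t(u)=0$.

We first show that $\sigma$ is large. Let $\rho=\one_E/\pi(E)$. Then $P_t\rho=\sum_ic_i\rho_i$, where $i$ runs over the finite words in the $d$ generators, $c_i$ is the probability that the walk spells $i$, and $\rho_i$ is a translate of $\rho$. From $P_t\rho\geq c_i\rho_i$ we get
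$$
\Ent(P_t\rho)\geq\Ent\rho-\sum_ic_i\log(1/c_i).
$$
Comparing $(c_i)$ with the probability that gives mass $2^{-k-1}d^{-k}$ to each word of length $k$, we see that the last sum is at most $\log2+\sigma\log(2d)$. Hence $\eta\log u\leq(1+\sigma)\log(2d)$. So $1+\sigma\geq\eta y\geq48\sqrt y$, and $\sigma\geq\sqrt y\geq1$.

Choose $M+1=\lceil3\sigma+\log_2\log u\rceil$. Then
$$
\sigma\,\Pb(N>M)\leq e^{2\sigma}\,2^{-M-1}\leq\frac1{\log u}.
$$
Moreover $\log_2\log u\leq2\sqrt y+2d$, so that $M+1\leq(6+2d)\sigma$. If $g$ is a generator, then $g^{-1}$ is one too, and has rate $|q|/d$. By (\ref{eq_count}), for $f\geq0$,
$$
P_t^Mf(x)\leq\frac d{|q|}\,KP_t^Mf(gx)\leq\frac{d(M+1)}\sigma\,P_tf(gx)\leq(2d)^3P_tf(gx).
$$
Therefore $\kappa=3\log(2d)$ and $\eps=|q|\,\Pb(N>M)$ form a Harnack pair, with $t\eps\leq1/\log u$. Theorem~\ref{thm_general} gives the result, since $16(\sqrt3+1/\sqrt{\log2})\leq48$. \qed

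\subsection{Proof of Theorem~\ref{thm_slice}}

The semigroup property shows that $\psi_t(u)$ is nonincreasing in $t$, so we assume $t\leq1$. We rely on the following lemma.

\begin{lem}
\label{lem_table}
For $0<t\leq1$ there is $n_0(t)$ such that, if $n\geq n_0(t)$ and $p\geq n^{-1/5}$, then
$$
\kappa=\log(288\,t^{-3}p^{-4}),\qquad\eps=n^{-2}
$$
form a Harnack pair at time $t$.
\end{lem}

Suppose first that $n<n_0(t)$ or $p<n^{-1/5}$. Then $\log n\leq C_t\log(1/p)$, and we apply Theorem~\ref{thm_finite} with $d=\binom n2$, together with (\ref{eq_mlsi}).

In the remaining case we apply Theorem~\ref{thm_general}, with (\ref{eq_mlsi}) and Lemma~\ref{lem_table}. Here $\kappa\leq C_t\log(1/p)$. Since $\psi_t(u)=0$ for $u>|X|$, we may assume $\log u\leq n^2$, and then $t\eps\leq1/\log u$. This gives Theorem~\ref{thm_slice}.

\begin{proof}[Proof of Lemma~\ref{lem_table}]
The left-hand side of (\ref{eq_harnack}) is sublinear in $f$. So it is enough to consider $f=|X|\one_{\{z\}}$, for which $P_tf$ is the density of the walk $V_t$ started at $z$. To a colouring $x$ we attach the table
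$$
T_{ab}(x)=\#\{i:\ z_i=a,\ x_i=b\}.
$$
Two colourings with the same table differ by a permutation that fixes $z$. As $K$ commutes with permutations, $P_t^Mf(x)$ depends only on the table of $x$.

Take $M=n$ and $R=tp^2n/12$. We have $R\geq1$ for large $n$. Call $x$ \emph{good} if all the entries of its table are at least $2R$.

Let $x$ be good, let $g=(i\,j)$, and suppose that $x'=gx$ differs from $x$. All the entries of the table of $x'$ are at least $R$. Consider the transpositions $g'=(i'j')$ with
$$
(z_{i'},x'_{i'})=(z_i,x'_i),\qquad(z_{j'},x'_{j'})=(z_j,x'_j).
$$
Since $x'_i\neq x'_j$, there are at least $R^2$ of them. For each one, $g'x'$ has the same table as $gx'=x$. By (\ref{eq_count}),
$$
\frac{R^2}n\,P_t^Mf(x)\leq KP_t^Mf(x')\leq\frac{n+1}t\,P_tf(x').
$$
Thus $P_t^Mf(x)\leq e^\kappa P_tf(gx)$, and this also holds when $gx=x$. It follows that the left-hand side of (\ref{eq_harnack}) is at most
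\begin{equation}
\label{eq_bad}
\frac{n-1}2\Big(\Pb(N>n)+\Pb(V_t\mbox{ is not good})\Big).
\end{equation}

Here $\sigma=t(n-1)/2$. Outside an event of probability exponentially small in $tn$, we have $\sigma/2\leq N\leq n$. Condition on such a value of $N$. After $N$ uniform transpositions, a given particle occupies any given site with probability at least
$$
\frac1n\Big(1-\Big(1-\frac2{n-1}\Big)^N\Big)\geq\frac{1-e^{-t/2}}n\geq\frac t{3n}.
$$
So each $T_{ab}(V_t)$ has conditional mean at least $tp^2n/3=4R$. Replacing one of the $N$ independent transpositions changes $V_t$ at no more than four sites. By the bounded differences inequality \cite{McD},
$$
\Pb\big(T_{ab}(V_t)<2R\,\big|\,N\big)\leq\exp\Big(-\frac{2(2R)^2}{16n}\Big)\leq\exp\Big(-\frac{t^2n^{1/5}}{288}\Big).
$$
There are at most $n^2$ pairs $(a,b)$. Hence (\ref{eq_bad}) is at most $n^{-2}$ for $n\geq n_0(t)$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_sharp}}

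Let $f$ be a probability density, and let $V_t$ be the walk started from $Z$ with density $f$. If $P_tf$ is constant on a nonempty set $E$, then
\begin{equation}
\label{eq_flat}
\psi_t(u)\geq\Pb(V_t\in E)\qquad\mbox{for}\quad u=\frac{\Pb(V_t\in E)}{\pi(E)}.
\end{equation}

In case a), let colour $1$ have frequency $p$. Take for $f$ the normalized indicator of $\{x_1=\dots=x_k=1\}$. Put $J(x)=\#\{i\leq k:x_i=1\}$ and $E_j=\{J=j\}$.

In case b), where $p=1/n$, take for $f$ the normalized indicator of $\{x_i=i\mbox{ for all }i\leq k\}$. Put $J(x)=\#\{i\leq k:x_i=i\}$. Let $E_j$ be the set where $J=j$ and where the other $k-j$ colours $i\leq k$ occupy sites larger than $k$.

In case a), $P_tf$ depends only on the set of sites of colour $1$. In case b), it depends only on the sites of the colours $1,\dots,k$. In both cases, invariance under the relabellings that preserve $\{1,\dots,k\}$ shows that $P_tf$ is constant on each $E_j$.

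A given particle moves from one site to any other at rate $1/n$. Hence
$$
\Eb[J(V_t)\,|\,Z]=k\big(p+(1-p)e^{-t}\big).
$$
Realize the walk with one Poisson clock for each pair of sites. Follow the $k$ particles that end at the sites $1,\dots,k$ in case a), and those that start there in case b). An additional ring changes $J(V_t)$ by at most $2$, and only if it involves one of these particles. Such rings have total intensity at most $kt$. The Poincar\'e inequality for Poisson processes \cite[Chapter 18]{LP} bounds the variance by the integral, against the intensity, of the mean squared effect of one additional point. It gives $\Var J(V_t)\leq4kt$.

So $J(V_t)$ is within $4\sqrt{kt}$ of its mean with probability at least $3/4$. In case b), $V_t$ lies outside $\bigcup_jE_j$ with probability at most $k^2/n\leq1/4$. For $k\geq k_t$ we thus find an integer $j$ with
$$
\frac jk\geq p+\frac{e^{-t}}4,\qquad\Pb(V_t\in E_j)\geq\frac1{2(1+8\sqrt{kt})}.
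$$

In both cases $\pi(E_j)\leq2^k(2p)^j\leq4^kp^{ke^{-t}/4}$. In case a), Hoeffding's inequality for sampling without replacement \cite{Hoe} also gives $\pi(E_j)\leq\exp(-ke^{-2t}/8)$. We use the first bound when $p$ is small in terms of $t$, which is always so in case b) if $k_t$ is large, and the second one otherwise. We obtain
$$
\log\frac1{\pi(E_j)}\geq c'_t\,k\log(1/p)
$$
for some $c'_t>0$. After increasing $k_t$, the proposition follows from (\ref{eq_flat}). \qed

\begin{thebibliography}{99}

\bibitem{BBBOW}
K.~Ball, F.~Barthe, W.~Bednorz, K.~Oleszkiewicz and P.~Wolff.
\newblock $L^1$-smoothing for the Ornstein--Uhlenbeck semigroup.
\newblock {\em Mathematika}, 59:160--168, 2013.

\bibitem{Chen}
Y.~Chen.
\newblock Talagrand's convolution conjecture up to loglog via perturbed reverse heat.
\newblock arXiv:2511.19374, 2025.

\bibitem{EL}
R.~Eldan and J.~R. Lee.
\newblock Regularization under diffusion and anticoncentration of the information content.
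\newblock {\em Duke Math. J.}, 167:969--993, 2018.

\bibitem{GQ}
F.~Gao and J.~Quastel.
\newblock Exponential decay of entropy in the random transposition and Bernoulli--Laplace models.
\newblock {\em Ann. Appl. Probab.}, 13:1591--1600, 2003.

\bibitem{Goel}
S.~Goel.
\newblock Modified logarithmic Sobolev inequalities for some models of random walk.
\newblock {\em Stochastic Process. Appl.}, 114:51--79, 2004.

\bibitem{GLMRS}
N.~Gozlan, X.-M. Li, M.~Madiman, C.~Roberto and P.-M. Samson.
\newblock Log-Hessian and deviation bounds for Markov semi-groups, and regularization effect in $L^1$.
\newblock {\em Potential Anal.}, 58:123--158, 2023.

\bibitem{HHPS}
J.~Hermon, X.~Huang, F.~Pedrotti and J.~Salez.
\newblock Concentration of information on discrete groups.
\newblock Preprint, 2024.

\bibitem{Hoe}
W.~Hoeffding.
\newblock Probability inequalities for sums of bounded random variables.
\newblock {\em J. Amer. Statist. Assoc.}, 58:13--30, 1963.

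\bibitem{LP}
G.~Last and M.~Penrose.
\newblock {\em Lectures on the Poisson Process}.
\newblock Cambridge University Press, 2017.

\bibitem{Leh}
J.~Lehec.
\newblock Regularization in $L_1$ for the Ornstein--Uhlenbeck semigroup.
\newblock {\em Ann. Fac. Sci. Toulouse Math.}, 25:191--204, 2016.

\bibitem{LGF}
J.~Lu, S.~Guo and E.~X. Fang.
\newblock Weak-type bounds for convolution on the Boolean hypercube.
\newblock arXiv:2608.15515, 2026.

\bibitem{Mar}
A.~Marsh.
\newblock Talagrand's convolution bound for tensor powers of finite-state Markov semigroups.
\newblock arXiv:2611.14869, 2026.

\bibitem{McD}
C.~McDiarmid.
\newblock On the method of bounded differences.
\newblock In {\em Surveys in Combinatorics}, pages 148--188. Cambridge University Press, 1989.

\bibitem{Sha}
A.~Shaposhnikov.
\newblock Some remarks on Talagrand's convolution conjecture.
\newblock arXiv:2609.11290, 2026.

\bibitem{Stein}
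E.~M. Stein.
\newblock {\em Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}.
\newblock Princeton University Press, 1970.

\bibitem{Tal}
M.~Talagrand.
\newblock A conjecture on convolution operators, and a non-Dunford--Pettis operator on $L^1$.
\newblock {\em Israel J. Math.}, 68:82--88, 1989.

\bibitem{XZ}
Xiang and Zhang.
\newblock Layerwise terminal discrepancy in Chen's reverse-heat coupling on the Boolean cube.
\newblock arXiv:2606.04573, 2026.

\end{thebibliography}
\end{document}
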